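# Relative log-concavity and triangle inequalities for general divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved two reverse triangle inequalities for the Kullback–Leibler divergence along a chain $f\le_{\rm lc}g\le_{\rm lc}h$ in the relative log-concavity order, assuming that $g$ has the same mean as $f$ or as $h$. We show that both inequalities hold for the Rényi divergence of every order $\alpha\in(0,\infty)$, with no assumption on the means, once $g$ is replaced by a suitable exponential tilt. In Pythagorean form they hold for all $\phi$-divergences, and one tilt serves every $\phi$. Under Yu's original hypotheses, we determine exactly which triples of Rényi orders satisfy each inequality. Applications include maximum entropy and best binomial approximation in total variation. Continuous distributions are also treated.

## 1. Introduction and main results

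Let $f$ and $g$ be probability mass functions (pmf's) on $\mathbf Z_+$ whose supports are intervals. Write $f\le_{\rm lc}g$ when $\operatorname{supp}(f)\subset\operatorname{supp}(g)$ and $\log(f_i/g_i)$ is concave on $\operatorname{supp}(f)$; the order goes back to Whitt [14]. We call a triple $f\le_{\rm lc}g\le_{\rm lc}h$ a *chain*. With $D$ denoting relative entropy and $E$ the mean, Yu [15, Theorem 1] proved that every chain satisfies

$$D(f|h)\ge D(f|g)+D(g|h)\qquad\text{if }E(f)=E(g)<\infty,\tag{1.1}$$

$$D(h|f)\ge D(h|g)+D(g|f)\qquad\text{if }E(h)=E(g)<\infty.\tag{1.2}$$

Later work has developed related comparisons. Marsiglietti and Melbourne [12] obtain concentration and maximum Rényi entropy results, Jaramillo and Melbourne [8] bound total variation distances, and Bonnefont, Hillion and Saumard [2] prove covariance inequalities for convex and log-concave functions. Pythagorean inequalities for Rényi divergence are known on $\alpha$-convex sets [4, 10]. We know of no extension of (1.1) and (1.2) themselves beyond relative entropy.

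The *tilts* of $g$ are the pmf's
$$g^\theta_i=g_ie^{\theta i}\Big/\sum_jg_je^{\theta j},\qquad \theta\in\Theta=\Big\{\theta:\sum_jg_je^{\theta j}<\infty\Big\}.$$
Tilting $g$ preserves a chain. Some choice of tilt is unavoidable, as the case $f=h$, $g=f^\theta$ shows, and the mean conditions in (1.1) and (1.2) are rules for making that choice. We ask whether a good tilt exists for other divergences. To treat both inequalities together, **$(p,q)$ will stand for either $(f,h)$ or $(h,f)$**.

For $\alpha>0$, $\alpha\ne1$, the Rényi divergence is
$$D_\alpha(p|q)=\frac{\log Z_\alpha(p,q)}{\alpha-1},\qquad Z_\alpha(p,q)=\sum_{i:\,p_i>0}p_i^\alpha q_i^{1-\alpha}.$$
We set $D_1=D$, so that $D_\alpha$ is nondecreasing in $\alpha$ [4]. When $Z_\alpha(p,q)<\infty$, let $E_\alpha(p,q)$ be the mean of the pmf proportional to $p^\alpha q^{1-\alpha}$. Put $E_1(p,q)=E(p)$.

**Theorem 1.** *For every chain, either choice of $(p,q)$ and every $\alpha\in(0,\infty)$, there is $\theta\in\Theta$ such that*
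$$D_\alpha(p|q)\ge D_\alpha(p|g^\theta)+D_\alpha(g^\theta|q).\tag{1.3}$$
*One may take $\theta=0$ in each of the following cases:*

(i) *$\alpha\ge1$ and $E_\alpha(p,g)=E_\alpha(g,q)<\infty$;*

(ii) *$\alpha<1$, $(p,q)=(f,h)$ and $E_\alpha(f,g)=E(g)<\infty$.*

At $\alpha=1$, case (i) is the pair (1.1), (1.2).

Next let $\phi$ be convex on $(0,\infty)$, with $\phi(1)=0$, $\phi(0)=\phi(0+)$ and left derivative $\phi'$. Define the $\phi$-divergence and its Bregman remainder by
$$D_\phi(p|q)=\sum_{q_i>0}q_i\,\phi(p_i/q_i)+\phi'(\infty)\sum_{q_i=0}p_i,$$
$$B_\phi(p,r|q)=\sum_{q_ir_i>0}q_i\Big\{\phi\Big(\frac{p_i}{q_i}\Big)-\phi\Big(\frac{r_i}{q_i}\Big)-\phi'\Big(\frac{r_i}{q_i}\Big)\frac{p_i-r_i}{q_i}\Big\}\ge0.$$
If $\phi(x)=x\log x$ and $\operatorname{supp}(p)\subset\operatorname{supp}(r)\subset\operatorname{supp}(q)$, then $B_\phi(p,r|q)=D(p|r)$.

**Theorem 2.** *For every chain and either choice of $(p,q)$, there is a single $\theta\in\Theta$ such that, for all $\phi$,*
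$$D_\phi(p|q)\ge B_\phi(p,g^\theta|q)+D_\phi(g^\theta|q).\tag{1.4}$$

Thus $g^\theta$ is at least as close to $q$ as $p$ is in total variation, Hellinger distance, $\chi^2$ and every other $\phi$-divergence at once. By Blackwell's theorem [1], some Markov kernel fixes $q$ and carries $p$ to $g^\theta$. This simultaneous optimality resembles that of the least favorable pairs of Huber and Strassen [6].

Theorem 1 cannot be made uniform in $\alpha$ in the same way. On $\{0,1,2,3\}$, take $f\propto(1,1,1,0)$, $g\propto(1,1,1,1)$, $h\propto(2,1,1,1)$ and $(p,q)=(f,h)$. For $\theta\neq0$, the ratios $f/g^\theta$ and $g^\theta/h$ have no common maximizer, so (1.3) fails for large $\alpha$. For $\theta=0$ it fails at $\alpha=1$, because $\sum(f_i-g_i)\log(g_i/h_i)=-(\log2)/12$.

Our third result keeps Yu's hypotheses unchanged and finds all admissible orders.

**Theorem 3.** *For $\alpha,\beta,\gamma\in(0,\infty)$, consider the condition*
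$$\alpha\ge\max(\beta,\gamma),\qquad(\alpha-\beta)(\alpha-\gamma)\ge(\alpha-1)^2.\tag{1.5}$$

(a) *The inequality $D_\alpha(f|h)\ge D_\beta(f|g)+D_\gamma(g|h)$ holds for all chains with $E(f)=E(g)<\infty$ if and only if (1.5) holds and $\gamma\le1$.*

(b) *The inequality $D_\alpha(h|f)\ge D_\beta(h|g)+D_\gamma(g|f)$ holds for all chains with $E(h)=E(g)<\infty$ if and only if (1.5) holds and $\beta\le1\le\alpha$.*

For example, $E(f)=E(g)<\infty$ gives
$$D_\alpha(f|h)\ge D_{2\alpha-1}(f|g)+D_{2\alpha-1}(g|h),\qquad 1/2<\alpha\le1.$$
If $\alpha=\beta=\gamma$, then (1.5) forces $\alpha=1$. Hence ordinary means cannot replace the means $E_\alpha$ in Theorem 1 at any other order.

Section 2 gives applications, Section 3 the proofs, and Section 4 the versions for densities.

## 2. Some implications

### 2.1. Maximum Rényi entropy

Let $H_\alpha(f)=(1-\alpha)^{-1}\log\sum_if_i^\alpha$.

**Theorem 4.** *Let $g$ be log-concave and $f\le_{\rm lc}g$. Suppose that $\alpha<1$ and $E_\alpha(f,g)=E(g)$, or that $\alpha>1$ and $E_\alpha(f,g)=\sum ig_i^\alpha/\sum g_i^\alpha$. Then*
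$$H_\alpha(f)+D_\alpha(f|g)\le H_\alpha(g).$$

*Proof.* The proofs of Theorem 1(i) and (ii) for $\alpha\neq1$ do not use $\sum h_i=1$. Take $h\equiv1$. ∎

The Shannon case is in the proof of [15, Theorem 5]. For $\alpha\le1$ and equal ordinary means, the inequality without the divergence term is in [12].

### 2.2. Best binomial approximations

Let $\mathcal B_m$ be the family of binomial pmf's with $m$ trials and success probability in $(0,1)$, and let $\mathcal B_\infty$ be the Poisson family. Each family consists of the tilts of any one member. Members of $\mathcal B_m$ precede those of $\mathcal B_{m'}$ in $\le_{\rm lc}$ when $m\le m'$.

A pmf is *ultra log-concave of order $n$* if it precedes the members of $\mathcal B_n$. By Newton's inequalities, the law of a sum of $n$ independent Bernoulli variables is an example.

**Theorem 5.** *Let $f$ be ultra log-concave of order $n$, let $n\le m\le m'\le\infty$, and let $h\in\mathcal B_{m'}$. There is $g\in\mathcal B_m$ with $D_\phi(f|g)\le D_\phi(f|h)$ for all $\phi$. For each $\alpha>0$, there is also $g\in\mathcal B_m$ with*
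$$D_\alpha(f|h)\ge D_\alpha(f|g)+D_\alpha(g|h).$$

*Proof.* For the first claim, apply Theorem 2 with $(p,q)=(h,f)$ to the function $x\phi(1/x)$, which reverses the arguments of $D_\phi$. The second claim is Theorem 1. ∎

In particular, $\inf_{g\in\mathcal B_m}D_\phi(f|g)$ is nondecreasing in $m\ge n$, and is largest for the Poisson family. For Bernoulli sums and relative entropy this follows from [15, Theorem 7].

In total variation, Choi and Xia [3] proved monotonicity for the *mean-matched* binomial, under restrictions on the mean and for large $m$. Theorem 5 needs no such restrictions, but it optimizes the success probability and does not imply their result. Jaramillo and Melbourne [8] ask for the binomial law closest in total variation to a sum of $n$ Bernoulli variables. Theorem 5 confines that search to $m\le n$.

Taking $(p,q)=(f,h)$ in Theorem 2 shows in addition that, for a fixed Poisson pmf $h$ and every $\phi$, the quantity $\inf_{g\in\mathcal B_m}D_\phi(g|h)$ is nonincreasing in $m$.

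### 2.3. The negative binomial

Let $f^T$ be the pmf of a sum of $n$ independent geometric variables. For real $m'\ge m\ge n$, we have $\operatorname{nb}(m',r')\le_{\rm lc}\operatorname{nb}(m,r)\le_{\rm lc}f^T$ [15, Section 2.3]. By Theorem 2, given $r'$ there is an $r$ such that
$$D_\phi(f^T|\operatorname{nb}(m,r))\le D_\phi(f^T|\operatorname{nb}(m',r'))\qquad\text{for all }\phi.$$
So a shape parameter larger than $n$ never improves the best approximation.

## 3. Proofs of Theorems 1–3

### 3.1. A balanced tilt and the proof of Theorem 2

We allow supports to be arbitrary intervals of $\mathbf Z$, so that arguments can be reflected by $i\mapsto-i$. Call $x$ a *cut* if $x,x+1\in\operatorname{supp}(g)$. Let $G^\theta$ be the distribution function of $g^\theta$, and put $\theta_+=\sup\Theta$. We use three elementary facts.

**(F1)** If $\mu\le_{\rm lc}\nu$ and $\Delta(x)=\sum_{i\le x}(\mu_i-\nu_i)$, there are no $x<y$ with $\Delta(x)>0>\Delta(y)$. Indeed, $\{\mu>\nu\}$ is an interval, so $\Delta$ falls from $0$, rises, and then falls to $0$.

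**(F2)** For each cut $x$, $G^\theta(x)$ is continuous on $\Theta$. If $\theta_+\notin\Theta$, it tends to $0$ as $\theta\uparrow\theta_+$. This is because $\sum_{i\le x}g_ie^{\theta(i-x)}$ is nonincreasing in $\theta$, while $\sum_{i>x}g_ie^{\theta(i-x)}$ tends to infinity.

**(F3)** A positive log-concave sequence on a right half-line is either nondecreasing or decays at least exponentially.

The next lemma is the main step. It chooses the tilt so that the mode of one likelihood ratio lies where two distribution functions cross. Choosing a tilt to position the mode of a likelihood ratio is also the device of [8].

**Lemma 1.** *For every chain and either choice of $(p,q)$, there is $\theta\in\Theta$ such that*
$$p(I_c)\ge g^\theta(I_c)\quad\text{for all }c>0,\qquad\text{where } I_c=\{i:g_i^\theta>cq_i\text{ or }q_i=0\}.$$

*Proof.* Suppose first that $f$ is a point mass at $k$. By concavity we can choose $\theta$ so that $k$ maximizes $g_ie^{\theta i}/h_i$. Then $\theta\in\Theta$ and $g_k^\theta\ge h_k$. If $q=h$, each $I_c$ either contains $k$ or is $g^\theta$-null. If $q=f$, the complement of $I_c$ is empty or $\{k\}$. The claim follows in both cases.

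Now assume that $f$ is not a point mass. Let $P$ be the distribution function of $p$. For a cut $x$, put
$$\sigma(x)=\log(q_{x+1}/g_{x+1})-\log(q_x/g_x).$$
When $q=f$, we set $\sigma(x)=+\infty$ for $x<\inf\operatorname{supp}(f)$ and $\sigma(x)=-\infty$ for $x\ge\sup\operatorname{supp}(f)$. Thus $\sigma$ is nondecreasing if $q=h$ and nonincreasing if $q=f$. Call $\theta\in\Theta$

- *small* if $\theta<\sigma(x)$ and $G^\theta(x)>P(x)$ at some cut $x$;
- *large* if $\theta>\sigma(y)$ and $G^\theta(y)<P(y)$ at some cut $y$.

**No $\theta$ is both small and large.** Otherwise $\sigma(y)<\sigma(x)$. If $q=h$, then $y<x$, contradicting (F1) for $f\le_{\rm lc}g^\theta$. If $q=f$, then $x<y$, contradicting (F1) for $g^\theta\le_{\rm lc}h$.

**Not every $\theta$ is small.** Suppose that $\theta_+\in\Theta$. Then $\operatorname{supp}(g)$ is unbounded above. By (F3), $g^{\theta_+}/h$ is nondecreasing, since exponential decay would allow a larger tilt. If $q=h$, this gives $\sigma\le\theta_+$. If $p=h$, it gives $G^{\theta_+}\le P$. Either way, $\theta_+$ is not small.

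Suppose instead that $\theta_+\notin\Theta$. We claim that some cut $z$ has $P(z)>0$ and $\sigma(z)<\theta_+$.

- If $q=h$, take any $z$ with $z,z+1\in\operatorname{supp}(f)$. By concavity, $g_ie^{\sigma(z)i}\le Ch_i$ for some constant $C$, so $\sigma(z)\in\Theta$.
- If $q=f$, then $P>0$ at every cut. Were $\sigma\ge\theta_+$ at every cut, $\theta_+$ would be finite and $f_i/(g_ie^{\theta_+i})$ would be nondecreasing on $\operatorname{supp}(g)$. Summability of $f$ would then force $\theta_+\in\Theta$.

By (F2), any $\theta\in\Theta$ close enough to $\theta_+$ satisfies $\theta>\sigma(z)$ and $G^\theta(z)<P(z)$. Such a $\theta$ is large, and hence not small.

By reflection, not every $\theta$ is large. The small and the large values form disjoint, relatively open, proper subsets of the interval $\Theta$. By connectedness, **some $\theta$ is neither**. Fix such a $\theta$.

If $q=h$, consider a nonempty set $J=\{g^\theta>ch\}$. It is an interval $(x,y]$. If $x$ is a cut, then $g^\theta/h$ rises across it, so $\theta>\sigma(x)$ and therefore $G^\theta(x)\ge P(x)$. Similarly $G^\theta(y)\le P(y)$ if $y$ is a cut. At an endpoint that is not a cut, the two distribution functions are both $0$ or both $1$. Hence $f(J)\ge g^\theta(J)$, as required.

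If $q=f$, the complement of $I_c$, when nonempty, is an interval $J=(x,y]$ on which $f/g^\theta\ge1/c$. At endpoints that are cuts, $\theta<\sigma(x)$ and $\theta>\sigma(y)$. These give $G^\theta(x)\le P(x)$ and $G^\theta(y)\ge P(y)$. At other endpoints the same inequalities are trivial, since $G^\theta(x)=0$ or $G^\theta(y)=1$. Hence $g^\theta(J)\ge h(J)$, which is again the claim. ∎

*Proof of Theorem 2.* Take $r=g^\theta$ from Lemma 1. We use the standard integral representation of convex functions (see [11]). Up to a multiple of $x-1$, $\phi$ is a mixture, against the measure $\phi''(dc)$, of the functions $(x-c)_+$ for $c\ge1$ and $(c-x)_+$ for $c<1$. Multiples of $x-1$ affect neither $D_\phi$ nor $B_\phi$. By Tonelli's theorem, it therefore suffices to treat $\phi(x)=(x-c)_+-(1-c)_+$. In that case,
$$D_\phi(p|q)-D_\phi(r|q)=p(I_c)-r(I_c)+\sum_i\big\{(p_i-cq_i)_+-(r_i-cq_i)_+-\mathbf 1_{I_c}(i)(p_i-r_i)\big\}.$$
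Every summand is nonnegative, and those with $q_ir_i>0$ add up to $B_\phi(p,r|q)$. Lemma 1 completes the proof. ∎

### 3.2. Proof of Theorem 1

*Existence of the tilt.* We may assume $D_\alpha(p|q)<\infty$. For $\alpha<1$, we may also assume $(p,q)=(f,h)$, because $Z_\alpha(p,q)=Z_{1-\alpha}(q,p)$. In all remaining cases,
$$\operatorname{supp}(p)\subset\operatorname{supp}(g)\subset\operatorname{supp}(q).$$
The case $\alpha=1$ is then Theorem 2 with $\phi(x)=x\log x$.

Let $\alpha\ne1$. Choose $t$ so that $g_ie^{ti}/h_i$ is bounded, and define pmf's
$$\tilde p_i\propto p_i^\alpha q_i^{1-\alpha},\qquad\tilde g_i\propto(g_ie^{ti})^\alpha q_i^{1-\alpha}.$$
The second sequence is summable, being at most a multiple of $h^\alpha q^{1-\alpha}$. The triple $\tilde p,\tilde g,q$ is ordered by $\le_{\rm lc}$ in the same way as $p,g,q$.

Apply Lemma 1 to this triple. It yields a sequence $k_i=g_ie^{\theta i}$ and a pmf $\tilde k\propto k^\alpha q^{1-\alpha}$ such that $k/q$ is stochastically larger under $\tilde p$ than under $\tilde k$. Taking expectations of $(k/q)^{1-\alpha}$ gives
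$$\frac{Z_\alpha(p,k)}{Z_\alpha(p,q)}\le\frac{\sum_ik_i}{Z_\alpha(k,q)}\qquad\text{if }\alpha>1,\tag{3.1}$$
and the reverse inequality if $\alpha<1$. Provided that $\sum k_i<\infty$, normalizing $k$ turns these into (1.3).

For $\alpha>1$, Jensen's inequality gives $\sum k_i\le Z_\alpha(k,q)^{1/\alpha}<\infty$.

For $\alpha<1$, suppose that $\sum k_i$ diverges, say at $+\infty$. Then $k/h$ is unbounded there, and is nondecreasing by (F3). Its superlevel sets are half-lines receding to $+\infty$, and $\tilde p$ gives each of them at least as much mass as $\tilde k$ does. So $\tilde p/\tilde k\propto(f/k)^\alpha$ does not tend to zero. By (F3), $k$ is at most a multiple of $f$ in the right tail, a contradiction.

The criteria for $\theta=0$ need two more lemmas. The first is classical.

**Lemma 2** ([9, 14]; see [15, Theorem 12]). *If $\mu\le_{\rm lc}\nu$ have the same finite mean and $\psi$ is convex on $\operatorname{supp}(\nu)$, then $\sum\mu_i\psi_i\le\sum\nu_i\psi_i$.*

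The second is a correlation inequality under a common-mean condition. With equal supports and enough moments, it also follows from [2, Theorem 1.2(1)]. Nakamura and Tsuji [13] use the same kind of condition for Gaussian measure on $\mathbf R^d$.

**Lemma 3.** *Let $\mu\le_{\rm lc}\nu$ and $\mu\le_{\rm lc}\rho$, where $\operatorname{supp}(\nu)=\operatorname{supp}(\mu)$ and $E(\nu)=E(\rho)=m$ is finite. If $\psi$ is convex on $\operatorname{supp}(\rho)$ and equals $\nu/\mu$ on $\operatorname{supp}(\mu)$, then $\sum\rho_i\psi_i\ge1$.*

*Proof.* We first find a tilt $\mu^a$ with mean $m$. This is trivial for a point mass. Otherwise, each slope $s$ of the convex sequence $\log(\nu/\mu)$ satisfies $\mu_ie^{si}\le C\nu_i$, so $\mu^s$ exists and has a finite mean. The mean of $\mu^s$ is continuous and increasing in $s$.

Let $s_+$ be the supremum of the slopes. If $\mu^{s_+}$ exists, then $\mu^{s_+}/\nu$ is nondecreasing, so $E(\mu^{s_+})\ge m$. If it does not, (F2) shows that $E(\mu^s)\to\sup\operatorname{supp}(\mu)>m$ as $s\uparrow s_+$. The infimum of the slopes is treated symmetrically, and the intermediate value theorem supplies $a$.

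Put $M=\sum\mu_ie^{ai}$. Since $\mu^a\le_{\rm lc}\rho$, Lemma 2 and Jensen's inequality give
$$\sum\rho_i\psi_i\ge\sum\mu^a_i\psi_i=\frac{\sum\nu_ie^{ai}}{M}\ge\frac{e^{am}}M=e^{D(\mu^a|\mu)}\ge1.\qquad∎$$

*Case (i).* For $\alpha=1$, this is (1.1) and (1.2). Let $\alpha>1$ and assume $Z_\alpha(p,q)<\infty$. Apply Lemma 3 with $\nu\propto p^\alpha g^{1-\alpha}$ and $\rho\propto g^\alpha q^{1-\alpha}$, and with the following choices.

- If $(p,q)=(f,h)$, take $\mu\propto f^\alpha h^{1-\alpha}$ and $\psi=(h/g)^{\alpha-1}Z_\alpha(f,h)/Z_\alpha(f,g)$.
- If $(p,q)=(h,f)$, the three supports coincide. Take $\mu=g$ and $\psi=(h/g)^\alpha/Z_\alpha(h,g)$.

In both cases the conclusion reads $Z_\alpha(p,q)\ge Z_\alpha(p,g)Z_\alpha(g,q)$, which is (1.3) with $\theta=0$.

*Case (ii).* Apply Lemma 2 with $\mu\propto f^\alpha g^{1-\alpha}$, $\nu=g$ and $\psi=(h/g)^{1-\alpha}$. It gives $Z_\alpha(f,h)/Z_\alpha(f,g)\le Z_\alpha(g,h)$, as required. ∎

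### 3.3. Proof of Theorem 3

*Sufficiency.* We combine Lemma 2 with Hölder's inequality. A three-term inequality of the same Hölder type, involving Rényi cross-entropy, appears in [7].

Put $a=1-\alpha$, $b=1-\beta$ and $c=1-\gamma$. Condition (1.5) says that
$$a\le\min(b,c),\qquad bc\ge a(b+c).$$
It implies $b+c\ge0$, because $(b-a)+(c-a)\ge2|a|$. If $a\le0\le\min(b,c)$, both claims follow from (1.1), (1.2) and monotonicity in the order. For the other cases, write $\|X\|_{s,\mu}=(\sum\mu_iX_i^s)^{1/s}$ for $s>0$.

In (a), the remaining cases have $c>0$. Lemma 2 then gives
$$\|h/g\|_{c,f}\le\|h/g\|_{c,g}=e^{-D_\gamma(g|h)}.$$
If $a>0$, then $1/a\ge1/b+1/c$, and so
$$e^{-D_\alpha(f|h)}=\|h/f\|_{a,f}\le\|g/f\|_{b,f}\,\|h/g\|_{c,f}\le e^{-D_\beta(f|g)-D_\gamma(g|h)}.$$
If $b<0$, then $a<0$ and $1/|b|\ge1/|a|+1/c$, and so
$$e^{D_\beta(f|g)}=\|f/g\|_{|b|,f}\le\|f/h\|_{|a|,f}\,\|h/g\|_{c,f}\le e^{D_\alpha(f|h)-D_\gamma(g|h)}.$$

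In (b), the remaining case is $c<0$. Then $a<0<b$ and $1/|c|\ge1/|a|+1/b$. We may assume $D_\alpha(h|f)<\infty$, so the supports coincide. Lemma 2 and Hölder's inequality give
$$e^{D_\gamma(g|f)}=\|g/f\|_{|c|,g}\le\|g/f\|_{|c|,h}\le\|h/f\|_{|a|,h}\,\|g/h\|_{b,h}=e^{D_\alpha(h|f)-D_\beta(h|g)}.$$

*Necessity.* Place three atoms at $x=(0,\eta,1)$, with $0<\eta<1$. For a positive probability vector $g$, let
$$p=g+\tau(\eta-1,\,1,\,-\eta),\qquad q\propto ge^{\theta x},$$
with $\tau$ such that $p$ is positive. Then $p$ and $g$ have the same mean. The function $\log(p/g)$ is concave in $x$ for $\tau>0$ and convex for $\tau<0$. We claim that
$$D_\alpha(p|q)\ge D_\beta(p|g)+D_\gamma(g|q)\tag{3.2}$$
holds for $\tau>0$ if the inequality in (a) is always valid, and for $\tau<0$ if the one in (b) is.

To see this, let $\eta=j/N$ and move the atoms to $0,j,N$. Give $g$ mass $\varepsilon$ at each other point of $\{0,\dots,N\}$, and interpolate $\log(p/g)$ and $\log(q/g)$ linearly. Normalize, and tilt $p$ to match the mean of $g$. This produces an admissible chain. As $\varepsilon\to0$, the required tilt tends to zero and the three divergences converge, proving (3.2). By continuity, (3.2) extends to all $\eta\in[0,1)$, with the three atoms kept distinct, and to vectors $p$ with zero entries.

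Four choices of parameters now finish the proof.

1. *Condition (1.5).* Take $\eta=0$, $p=(0,\frac12,\frac12)$ and $g=\frac12(1-e^{-s},e^{-s},1)$, with $s>0$. For (b), interchange the first two coordinates. Let $L_r(t)=r^{-1}\log((1+e^{rt})/2)$ and $L_0(t)=t/2$. Then (3.2) becomes
$$L_a(s+\theta)\le L_b(s)+L_c(\theta).$$
Since $L_r(t)=t/2+rt^2/8+O(t^4)$, we obtain $a(s+\theta)^2\le bs^2+c\theta^2$ for all $s>0$ and real $\theta$, and hence for all real $s,\theta$. This is (1.5).

2. *$\gamma\le1$ in (a).* Take $\eta=\frac12$, $g=(\frac14,\frac12,\frac14)$, $p=(0,1,0)$ and $\theta\ne0$. Then $D_\alpha(p|q)-D_\beta(p|g)=D(g|q)$, which is less than $D_\gamma(g|q)$ if $\gamma>1$.

3. *$\beta\le1$ in (b).* Take $\eta=\frac12$, $g=(\frac12-\delta,\frac12,\delta)$, $\tau=-\frac12$ and $e^\theta=1/\delta$. As $\delta\to0$, we have $D_\alpha(p|q)\le\frac12\log(1/\delta)+O(1)$. If $\beta>1$, then $D_\beta(p|g)=\log(1/\delta)+O(1)$, contradicting (3.2).

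4. *$\alpha\ge1$ in (b).* Take $g=(\frac12-\eta,\frac12,\eta)$, $\tau=-\frac14$ and $e^{\theta\eta}=\frac13$. As $\eta\to0$, both $p$ and $q$ tend to $(\frac34,\frac14,0)$. If $\alpha<1$, then $D_\alpha(p|q)\to0$, whereas $D_\beta(p|g)$ has a positive limit. ∎

## 4. The continuous case

For densities on $\mathbf R$ that are positive on open intervals and zero elsewhere, define chains, tilts and divergences as above, with integrals in place of sums.

**Theorem 6.** *Theorems 1 and 2, and the sufficiency parts of Theorem 3, hold for densities on $\mathbf R$.*

*Proof.* Lemma 2 and the inequalities (1.1), (1.2) hold for densities [14, 15]. Facts (F1)–(F3) hold with the same proofs, a cut now being any point of the open support of $g$.

In Lemma 1, let $\sigma$ be a one-sided derivative of $\log(q/g)$. When $q=f$, set it equal to $+\infty$ to the left of $\operatorname{supp}(f)$ and $-\infty$ to the right. The point-mass case does not arise. The connectedness argument works for either one-sided derivative, so reflection is still available.

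In the last step of that lemma, the required strict inequalities between $\theta$ and $\sigma$ hold at all cuts strictly to the left or right of $J$. The resulting inequalities between $G^\theta$ and $P$ pass to the endpoints of $J$ by continuity. The remaining arguments carry over unchanged, with slopes read as one-sided derivatives. ∎

For example, let $f^S$ be the density of a positively weighted sum of independent gamma variables with total shape $\alpha_+$. Then $\operatorname{gam}(a',b')\le_{\rm lc}\operatorname{gam}(a,b)\le_{\rm lc}f^S$ for $a'\ge a\ge\alpha_+$ [15, Section 4]. Consequently $\inf_bD_\phi(f^S|\operatorname{gam}(a,b))$ is nondecreasing in $a\ge\alpha_+$, for every $\phi$.

The restriction to one dimension cannot be dropped. Every positive function on $\{0,1\}^2$ extends to a log-concave function on the square. If $f=h$ there and $g$ is not a tilt of $f$, then the left side of (1.3) is zero and the right side is positive for every tilt. In higher dimensions one must therefore restrict $g$, as in Hargé's Gaussian counterpart of Lemma 2 [5].

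## References

[1] Blackwell, D. (1953). Equivalent comparisons of experiments. *Ann. Math. Statist.* **24** 265–272.

[2] Bonnefont, M., Hillion, E. and Saumard, A. (2023). Covariance inequalities for convex and log-concave functions. arXiv:2302.05208.

[3] Choi, K.P. and Xia, A. (2002). Approximating the number of successes in independent trials: Binomial versus Poisson. *Ann. Appl. Probab.* **12** 1139–1148.

[4] van Erven, T. and Harremoës, P. (2014). Rényi divergence and Kullback–Leibler divergence. *IEEE Trans. Inform. Theory* **60** 3797–3820.

[5] Hargé, G. (2004). A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. *Probab. Theory Related Fields* **130** 415–440.

[6] Huber, P.J. and Strassen, V. (1973). Minimax tests and the Neyman–Pearson lemma for capacities. *Ann. Statist.* **1** 251–263.

[7] Iagar, R.G. and Puertas-Centeno, D. (2026). Entropies, cross-entropies and Rényi divergence: Sharp three-term inequalities for probability density functions. arXiv:2603.07995.

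[8] Jaramillo, A. and Melbourne, J. (2022). Quantitative limit theorems via relative log-concavity. arXiv:2210.11632.

[9] Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. *Pacific J. Math.* **13** 1251–1279.

[10] Kumar, M.A. and Sason, I. (2015). Projection theorems for the Rényi divergence on $\alpha$-convex sets. arXiv:1512.02515.

[11] Liese, F. and Vajda, I. (2006). On divergences and informations in statistics and information theory. *IEEE Trans. Inform. Theory* **52** 4394–4412.

[12] Marsiglietti, A. and Melbourne, J. (2022). Concentration inequalities for log-concave sequences. arXiv:2205.08293.

[13] Nakamura, S. and Tsuji, H. (2025). The Gaussian correlation inequality for centered convex sets and the case of equality. arXiv:2504.04337.

[14] Whitt, W. (1985). Uniform conditional variability ordering of probability distributions. *J. Appl. Probab.* **22** 619–633.

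[15] Yu, Y. (2010). Relative log-concavity and a pair of triangle inequalities. *Bernoulli* **16** 459–470.
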